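\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\ww}{\omega}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Bernoulli Shifts and Kadison-Singer]{Bernoulli Shifts and the Kadison-Singer Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every element of the von Neumann algebra of a countable group can be paved, in operator norm, by a partition of the group that is a factor of an i.i.d.\ process. For a self-adjoint contraction and error $\epsilon$ one needs at most $\lceil 10/\epsilon^2\rceil$ sets, which is the optimal order. The same holds in every measure preserving crossed product, after a Bernoulli extension. We deduce that every free ergodic action of positive entropy paves the von Neumann algebra of the group. We also prove that actions of $\bb Z$ with singular spectrum do not, and that the paving cannot in general be made to work at every point of the shift.
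\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable, discrete group with identity $1$, and let $\cl D\subset B(\ell^2(G))$ be the algebra of operators that are diagonal in the basis $\{e_g\}$. Let $VN(G)$ be the von Neumann algebra generated by the left translations $U_g$, and let $\tau$ be its trace. Kadison and Singer \cite{KS} asked whether the pure states of $\cl D$, which are the points of $\beta G$, extend uniquely. By Anderson \cite{An}, this is the question of whether every operator with zero diagonal can be {\bf paved}, that is, compressed to small norm by each set of a finite partition of $G$.

Paulsen \cite{Pa1} brought the action of $G$ into the problem. For abelian $G$ and $X\in VN(G)$, he proved that if the extensions of the state given by one minimal idempotent $\ww\in\beta G$ agree on $X$, then the same is true at every point of $\beta G$. His proof paves $X$ by translates of the set of times at which $\ww$ returns to a neighborhood. Thus the paving comes from the minimal system $\beta G\cdot\ww$, and not just from $\beta G$. Syndetic pavings were studied further in \cite{Pa2,BL}.

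Marcus, Spielman and Srivastava \cite{MSS} have since solved the Kadison-Singer problem, so the conclusion of Paulsen's theorem always holds. Their theorem does not say which dynamical systems carry pavings of $VN(G)$. We show that the Bernoulli shift does, for every group, with the bounds that are available for finite matrices.

By a {\bf $G$-space} we mean a standard probability space $(\Omega,\mu)$ with a measure preserving action of $G$. We realize the crossed product $M(\Omega)=L^\infty(\Omega)\rtimes G$ as the essentially bounded measurable maps $X:\Omega\to B(\ell^2(G))$ such that
$$X(g\cdot\ww)_{a,b}=X(\ww)_{ag,bg}.$$
A function $f\in L^\infty(\Omega)$ acts as the diagonal matrix with entries $f(g\cdot\ww)$. The constant maps form $VN(G)$, and $E_0:M(\Omega)\to L^\infty(\Omega)$ denotes the projection onto the diagonal. The {\bf Bernoulli shift} is $\B=[0,1]^G$ with product Lebesgue measure and the action $(g\cdot u)_a=u_{ag}$. Note that $M(\Omega)\subseteq M(\Omega\times\B)$.

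\begin{thm}\label{main}
Let $\Omega$ be a $G$-space, let $X_1,\dots,X_k\in M(\Omega)$ be self-adjoint contractions with $E_0(X_j)=0$, and let $r\ge1$. Then there are projections $P_1,\dots,P_r\in L^\infty(\Omega\times\B)$ with sum $I$ such that
$$P_iX_jP_i\le\Big(2\sqrt{k/r}+\frac1r\Big)P_i\qquad\text{for all } i,j.$$
\end{thm}

Taking $\Omega$ to be a point and using the pair $X,-X$ gives the following.

\begin{cor}\label{fiid}
Let $X\in VN(G)$ be a self-adjoint contraction with $\tau(X)=0$. For every $r$ there is a measurable map $c:\B\to\{1,\dots,r\}$ such that, for almost every $u$, the compression of $X$ to each of the sets $\{g:c(g\cdot u)=i\}$ has norm at most $2\sqrt{2/r}+1/r$. This is at most $\epsilon<1$ when $r\ge10/\epsilon^2$.
\end{cor}

The order $r^{-1/2}$ is optimal already for matrices \cite{CEKP}, and for $k=1$ so is the leading constant (Remark~\ref{lower}). The factor $\B$ cannot be omitted from Theorem~\ref{main}, because Popa and Vaes \cite[Theorem~3.3]{PV1} proved that no MASA in a separable II$_1$ factor paves every element in norm. For that reason they introduced strong-operator paving, where the bound is required only after discarding a projection of small trace. They proved it for amenable and for profinite actions.

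The closest results to ours are in two recent preprints of OpenAI \cite{O1,O2}, which prove the conjectures of Popa and Vaes for all MASAs. In particular, \cite{O2} constructs a coloring of a Bernoulli extension that paves on a prescribed finite ball with high probability. It obtains strong-operator paving with $5\cdot10^8\epsilon^{-2}$ sets, and norm paving in ultrapowers. Those papers cover many inclusions that we do not. In our setting, Theorem~\ref{main} removes the exceptional part: a single coloring paves the given operator on the whole orbit, almost surely.

We use the mixed characteristic polynomials of \cite{MSS}, the device of Ravichandran and Srivastava \cite{RS} for treating several matrices at once, and a root bound of Xu, Xu and Zhu \cite{XXZ} that extends one of Leake and Ravichandran \cite{LR}. Spectral measures attached to the sites, together with mass transport, are also the basic tools of \cite{O1,O2}, although we use no result from those papers. The new ingredient is that the largest root is a log-convex function of the color probabilities. We change these probabilities in small random steps. Each step can be made with an arbitrarily small density of bad roots, and convexity lets us pass to a weak limit that has no bad roots at all.

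Section 2 treats the polynomials and Section 3 proves Theorem~\ref{main}. In Section 4 we turn to other actions and to uniqueness of extensions.

\section{Weights and Polynomials}

In this section we fix a finite set $L$ of {\bf labels} and a nonzero positive operator $A$ on $\ell^2(G\times L)$. Elements of $G$ will be called {\bf sites}. A {\bf weight} is a bounded function $w:G\times L\to[0,\infty)$. We write $w_\Lambda$ for $w$ set to zero outside $\Lambda\subseteq G$, and $w\setminus g$ for $w$ set to zero at the site $g$.

For finite $\Lambda$, put
$$Q_\Lambda(w;y)=\sum_S(-1)^{|S|}\det(A_S)\prod_{a\in S}w_a\prod_{g\in\Lambda\setminus\bar S}y_g.$$
Here $S$ runs over the subsets of $\Lambda\times L$ with at most one label at each site, $\bar S$ is the set of sites of $S$, and $A_S$ is the principal submatrix. We write $Q_\Lambda(w;\zeta)$ when every $y_g$ equals $\zeta$.

Choose vectors $v_a$, $a\in\Lambda\times L$, whose Gram matrix is $A_{\Lambda\times L}$, and set $T_g=\sum_\ell w_{g\ell}v_{g\ell}v_{g\ell}^*$. By the Cauchy-Binet formula,
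$$Q_\Lambda(w;y)=\prod_{g\in\Lambda}(y_g-\partial_{t_g})\det\Big(I+\sum_gt_gT_g\Big)\Big|_{t=0}.$$
So, up to a power of $\zeta$, $Q_\Lambda(w;\zeta)$ is the mixed characteristic polynomial \cite{MSS} of the matrices $T_g$.

Recall that a polynomial is {\bf stable} if it has no zero with all variables in the open upper half-plane. The determinant above is stable. If $f$ is stable, then $\im(\partial_tf/f)\le0$ there, so $(y-\partial_t)f$ is stable. By Hurwitz's theorem, $Q_\Lambda(w;y)$ is stable. Hence the monic polynomial $Q_\Lambda(w;\zeta)$ has real roots, and they are nonnegative because its coefficients alternate in sign.

Until further notice $w$ has finite support, and $\Lambda$ contains the sites of this support and any other site under discussion. Let $\rho(w)$ be the largest root of $Q_\Lambda(w;\zeta)$. It does not depend on $\Lambda$, and $\rho(cw)=c\rho(w)$. If $w$ has at most one label at each site, then $\rho(w)=\|w^{1/2}Aw^{1/2}\|$.

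When all variables other than $y_g$ equal $\zeta$, we can write
\begin{equation}\label{site}
Q_\Lambda(w;y)=Q_{\Lambda\setminus g}(w;\zeta)\Big(y_g-\sum_\ell w_{g\ell}\,m_{g\ell}(w;\zeta)\Big),
\end{equation}
where the rational functions $m_{g\ell}$ depend only on $w\setminus g$. Stability, applied with a single label at $g$, shows that $\im m_{g\ell}\le0$ on the upper half-plane. Therefore, for $a=(g,\ell)$,
\begin{equation}\label{pick}
m_a(w;\zeta)=A_{aa}+\sum_j\frac{c_j}{\zeta-\lambda_j},\qquad c_j\ge0,\quad0\le\lambda_j\le\rho(w\setminus g).
\end{equation}
It follows that there is a probability measure $\nu_g(w)$ on $[0,\rho(w)]$ with
$$R_g(w;\zeta):=\frac{Q_{\Lambda\setminus g}(w;\zeta)}{Q_\Lambda(w;\zeta)}=\frac1{\zeta-\sum_\ell w_{g\ell}m_{g\ell}(w;\zeta)}=\int\frac{d\nu_g(w)(\lambda)}{\zeta-\lambda}.$$
We abbreviate $m_a(w;1)$ to $m_a(w)$.

\begin{lem}\label{crit}
We have $\rho(w)<1$ if and only if $\rho(w\setminus g)<1$ and $\sum_\ell w_{g\ell}m_{g\ell}(w)<1$. The function $\rho$ is increasing in $w$. If $w\le b$, then $\rho(w)\le b|L|\|A\|$.
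\end{lem}

\begin{proof}
If $\rho(w)<1$, then $R_g$ and $Q_\Lambda$ are positive on $[1,\infty)$, and hence so is $Q_{\Lambda\setminus g}$. This gives both conditions. Conversely, under these conditions \eqref{pick} shows that $\zeta-\sum_\ell w_{g\ell}m_{g\ell}(w;\zeta)$ is increasing and positive on $[1,\infty)$, so $\rho(w)<1$.

Since $m_a(w)\ge0$, lowering the weights at one site preserves $\rho<1$. By repetition and homogeneity, $\rho$ is increasing.

Finally, $Q_\Lambda$ is affine in the weights at each site. So if $w\le b$, it is a convex combination of polynomials whose weights have at most one label at each site and size at most $b|L|$. All of these are positive on $(b|L|\|A\|,\infty)$.
\end{proof}

Monotonicity of the largest root is known; see \cite{Bk}. The next property is the one on which our argument rests.

\begin{prop}\label{convex}
For $0<\theta<1$ we have $\rho(v^\theta w^{1-\theta})\le\rho(v)^\theta\rho(w)^{1-\theta}$. For $x>0$, the function $R_g(\cdot\,;x)$ is increasing on $\{\rho<x\}$ and satisfies the same inequality there.
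\end{prop}

\begin{proof}
Put $z=v^\theta w^{1-\theta}$. For the first claim it is enough, by homogeneity, to show that $\rho(v),\rho(w)<1$ implies $\rho(z)<1$. By monotonicity we may assume that $v$ and $w$ have the same support. We use induction on the number of sites at which this support has more than one label.

If there is no such site, then
$$\rho(w)=\|A^{1/2}wA^{1/2}\|=\sup_{\|\psi\|=1}\sum_aw_a|(A^{1/2}\psi)_a|^2,$$
and H\"older's inequality applies.

Otherwise let $g$ be such a site and let $a=(g,\ell)$. By Lemma~\ref{crit},
\begin{equation}\label{sup}
1/m_a(w)=\sup\{q:\rho(w\setminus g+q\delta_a)<1\}.
\end{equation}
Apply the inductive hypothesis to $v\setminus g+q\delta_a$ and $w\setminus g+q'\delta_a$, where $0<q<1/m_a(v)$ and $0<q'<1/m_a(w)$. We obtain $\rho(z\setminus g)<1$ and
\begin{equation}\label{mconv}
m_a(z)\le m_a(v)^\theta m_a(w)^{1-\theta}.
\end{equation}
By H\"older's inequality $\sum_\ell z_{g\ell}m_{g\ell}(z)<1$, and so $\rho(z)<1$. This completes the induction.

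Now \eqref{sup} shows that $m_a$ is increasing and satisfies \eqref{mconv} throughout $\{\rho<1\}$. The same then holds for
$$R_g(w;1)=\sum_{n\ge0}\Big(\sum_\ell w_{g\ell}m_{g\ell}(w)\Big)^n,$$
and $R_g(w;x)=x^{-1}R_g(w/x;1)$.
\end{proof}

\begin{lem}\label{detect}
For every finite $F\subseteq G$,
$$(\rho(w_F)-1)_+\le\sum_{g\in F}\int(\lambda-1)_+\,d\nu_g(w).$$
\end{lem}

\begin{proof}
Take $\Lambda\supseteq F$, and put $y_g=s$ on $F$ and $y_g=t$ on $\Lambda\setminus F$. This gives a real stable polynomial in $s,t$ of degree $n=|\Lambda|$. By the Helton-Vinnikov theorem, in the form \cite[Corollary~6.7]{BB}, such a polynomial equals $\pm\det(s\Pi+t\Pi'-C)$ for $n\times n$ Hermitian matrices with $\Pi,\Pi'\ge0$.

Its part of degree $n$ is $s^{|F|}t^{n-|F|}$. So $\det(\Pi+\Pi')=1$ and the sign is $+$. After a congruence we may assume that $\Pi+\Pi'=I$, and then $\Pi$ is a projection of rank $|F|$.

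The coefficient of $t^{n-|F|}$ shows that $Q_F(w;s)$ is the characteristic polynomial of the compression of $C$ to the range of $\Pi$. The logarithmic derivative in $s$ shows that $\sum_{g\in F}R_g(w;\zeta)=\tr\Pi(\zeta-C)^{-1}$. Thus the right side of the lemma is $\tr\Pi(C-1)_+$. Evaluating at a top eigenvector of the compression shows that this is at least $(\rho(w_F)-1)_+$.
\end{proof}

We now pass to weights with infinite support. Give $W_b=[0,b]^{G\times L}$ the product topology, and fix $\beta\ge b|L|\|A\|$. For $a=(g,\ell)$, let
$$H_a(w;\zeta)=\frac{\partial}{\partial w_a}\log Q_\Lambda(w;\zeta)=-m_aR_g=\sum_{n\ge1}h_a^n(w)\zeta^{-n}.$$
Here $h^n_a$ is the derivative in $w_a$ of the part of degree $n$ of the power series $\log Q_\Lambda(w;1)$. Since $\zeta R_g=1-\sum_\ell w_{g\ell}H_{g\ell}$, we have
\begin{equation}\label{mom}
\int\lambda^n\,d\nu_g(w)=-\sum_\ell w_{g\ell}\,h^n_{g\ell}(w).
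\end{equation}

\begin{lem}\label{cont}
For $\zeta\notin[0,\beta]$, the function $H_a(\cdot\,;\zeta)$ extends continuously to $W_b$, with a bound depending only on $b$, $\beta$ and the distance from $\zeta$ to $[0,\beta]$. The measures $\nu_g$ extend weakly continuously. Each $h^n_a$ is a finite linear combination, with coefficients independent of $w$ and $A$, of terms
\begin{equation}\label{word}
\E\langle A_1D_1A_2\cdots D_{n-1}A_ne_g,e_g\rangle.
\end{equation}
Here each $A_j\in B(\ell^2(G))$ is one of the $|L|^2$ blocks of $A$. Each $D_j$ is multiplication by one of the functions $w_{\cdot\,\ell}$, times a random diagonal matrix of signs, and the joint law of the signs does not depend on $w$.
\end{lem}

\begin{proof}
Let $w$ have finite support. Expanding the determinants writes $Q_\Lambda(w;1)$ as a sum, over families of cycles with disjoint sets of sites, of products of cycle weights. We apply the Mayer expansion for the logarithm of such a sum \cite[Section~2]{SS}. It shows that the part of degree $n$ of $\log Q_\Lambda(w;1)$ is a sum, over $a_j=(g_j,\ell_j)$ and permutations $\pi$ of $\{1,\dots,n\}$, of multiples of $\prod_jw_{a_j}A_{a_j,a_{\pi(j)}}$. The coefficient depends only on $\pi$ and on which of the $g_j$ coincide. It vanishes unless these coincidences link all the cycles of $\pi$ together.

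Fix the labels $\ell_j$. By inclusion-exclusion we may pass to sums in which certain equalities $g_i=g_j$ are imposed, and no inequalities. Each of these is a sum over all maps into $\Lambda$ from the vertices of a connected directed multigraph, with in-degree equal to out-degree at every vertex. Differentiating in $w_a$ removes one weight and fixes the corresponding vertex at $g$.

Follow an Euler circuit from that vertex. The sum becomes a matrix product as in \eqref{word}, with some equalities imposed among the summation indices. Write each equality as $\delta_{g',g''}=\E\,\varepsilon(g')\varepsilon(g'')$, using its own family $\varepsilon$ of independent uniform signs. This gives \eqref{word}.

The expression \eqref{word} makes sense on $W_b$. It is continuous there, because multiplication is strongly continuous on bounded sets. By \eqref{mom}, the measures $\nu_g$ extend weakly continuously.

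Lemma~\ref{crit}, applied with the single weight $b$ at $a$ in place of the weights at $g$, gives $m_a(w;2\beta)\le2\beta/b$. Hence $A_{aa}\le2\beta/b$ and $\sum_jc_j\le4\beta^2/b$ in \eqref{pick}. This bounds $H_a=-m_aR_g$ as claimed, and Vitali's theorem gives its continuous extension.
\end{proof}

For an arbitrary weight we set $\rho(w)=\sup\rho(w_F)$, over finite $F$. By Lemmas~\ref{detect} and~\ref{cont},
\begin{equation}\label{edge}
\rho(w)\le1\iff\text{every $\nu_g(w)$ is carried by $[0,1]$}.
\end{equation}
In that case, for $x>1$, the numbers $R_g(w_F;x)$ increase with $F$ to $R_g(w;x)$.

Finally, we record the effect of changing a single site.

\begin{lem}\label{one}
Let $\im\zeta>0$. For $-1\le s\le1$, let $w^s$ be a weight obtained from $w$ by adding $sd_\ell$ to $w_{g\ell}$, at one fixed site $g$. Put $z=\sum_\ell d_\ell H_{g\ell}(w;\zeta)$. Then $1+sz\ne0$ and
$$\int_0^s\sum_\ell d_\ell H_{g\ell}(w^t;\zeta)\,dt=\Log(1+sz).$$
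Moreover, there are probabilities $\pi_+,\pi_-$, depending measurably on $z$ and equal to $1/2$ when $z=0$, such that
$$\sum_\pm\pi_\pm\arg(1\pm z)=0,\qquad\sum_\pm\pi_\pm\log|1\pm z|\ge2(\pi_+-1/2)^2.$$
\end{lem}

\begin{proof}
For finite support, \eqref{site} gives $Q_\Lambda(w^s;\zeta)=(1+sz)Q_\Lambda(w;\zeta)$. Hence
$$R_g(w;\zeta)=(1+sz)R_g(w^s;\zeta),\qquad(1+sz)\sum_\ell d_\ell H_{g\ell}(w^s;\zeta)=z.$$
These identities extend by continuity to all weights. Since $\im R_g<0$, the first two claims follow.

If $z$ is real, then $|z|<1$, and we take $\pi_\pm=(1\pm z)/2$. Otherwise the arguments of $1+z$ and $1-z$ have opposite signs. Let $\alpha_+,\alpha_-$ be their absolute values, so that $\alpha=\alpha_++\alpha_-<\pi$, and take $\pi_\pm=\alpha_\mp/\alpha$. Taking real and imaginary parts in $(1+z)+(1-z)=2$, and using the concavity of the sine, we find
$$|1\pm z|=\frac{2\sin(\pi_\pm\alpha)}{\sin\alpha}\ge2\pi_\pm.$$
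In both cases the mean of the arguments is zero. The mean of the logarithms is at least $\sum\pi_\pm\log(2\pi_\pm)$, which is at least $2(\pi_+-1/2)^2$ by Pinsker's inequality.
\end{proof}

\section{Dynamics and Convexity}

In this section $\Omega$ is an essentially free $G$-space and $A$ is a nonzero positive $L\times L$ matrix over $M(\Omega)$. We regard functions on $\Omega$ as functions on its extensions, and $\E$ denotes the integral.

A {\bf field} is a bounded measurable map $w:\Omega\to[0,\infty)^L$. At the point $\ww$ it gives the weight $(g,\ell)\mapsto w(g\cdot\ww)_\ell$, to which we apply Section 2 with the operator $A(\ww)$. The data at the site $g$ for $\ww$ are the data at the site $1$ for $g\cdot\ww$. Thus the measure $\nu[w]=\E\,\nu_g(w)$ does not depend on $g$. Inequalities for $\rho(w)$ are understood to hold almost everywhere. For $\im\zeta>0$, put
$$\cl L_\zeta(w)=\int\Log(\zeta-\lambda)\,d\nu[w](\lambda).$$

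\begin{lem}\label{var}
If $w$ and $w+d$ are fields, then
$$\cl L_\zeta(w+d)-\cl L_\zeta(w)=\int_0^1\E\sum_\ell d_\ell H_{1\ell}(w+td;\zeta)\,dt.$$
\end{lem}

\begin{proof}
Both sides are holomorphic in $\zeta$, so we may compare their expansions at infinity. By \eqref{mom}, it is enough to show that along the segment $w(t)=w+td$,
\begin{equation}\label{der}
\frac{d}{dt}\,\E\sum_\ell w_{1\ell}h^n_{1\ell}=n\,\E\sum_\ell d_{1\ell}h^n_{1\ell}.
\end{equation}

By \eqref{word}, the derivative of $h_a^n$ is a uniformly bounded linear functional on $\ell^\infty(G\times L)$, continuous under bounded pointwise convergence. It is therefore given by the summable family $(\partial_{a'}h^n_a)_{a'}$. We have $\partial_{a'}h^n_a=\partial_ah^n_{a'}$, first for finite support and then by continuity.

Invariance of $\mu$ lets us exchange the roles of the two sites in an absolutely convergent sum. Thus
$$\E\sum_{g,\ell,\ell'}w_{1\ell}\,(\partial_{g\ell'}h^n_{1\ell})\,d_{g\ell'}
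=\E\sum_{g,\ell,\ell'}d_{1\ell'}\,(\partial_{g\ell}h^n_{1\ell'})\,w_{g\ell}
=(n-1)\,\E\sum_{\ell'}d_{1\ell'}h^n_{1\ell'},$$
where the last step is Euler's identity. The product rule now gives \eqref{der}.
\end{proof}

Define a sign $\xi$ on $\Omega\times\B$ by $\xi(\ww,u)=1$ if $u_1<1/2$, and $\xi(\ww,u)=-1$ otherwise. In the next two results, $w$ is a field, $\varphi:\Omega\to[-1,1]^L$ is measurable, and $0<h\le1/2$. We shall move $w$ by $\pm hw\varphi$, following the sign $\xi$ as closely as we can.

\begin{lem}\label{sweep}
Let $\im\zeta>0$ and $\delta>0$. There is a measurable $\sigma:\Omega\times\B\to\{\pm1\}$, equal to $\xi$ where $\varphi=0$, such that $w'=w(1+h\sigma\varphi)$ satisfies
\begin{align*}
\im\cl L_\zeta(w')&\le\im\cl L_\zeta(w)+\delta,\\
\re\cl L_\zeta(w')&\ge\re\cl L_\zeta(w)+\tfrac12(\E|\sigma-\xi|)^2-\delta.
\end{align*}
\end{lem}

\begin{proof}
Choose $b$ with $2w\le b$. For finite $F\subseteq G$, let $o_F(\ww)$ be the largest change in any $H_{1\ell}(\cdot\,;\zeta)$ between two weights in $W_b$ that agree on $F$. By Lemma~\ref{cont} and compactness, $o_F$ is bounded and tends to zero pointwise as $F$ increases to $G$. Choose a symmetric $F$ containing $1$ with $b|L|\,\E o_F<\delta$.

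Since the action is essentially free, there is a finite measurable partition $B_1,\dots,B_J$ of $\Omega$ such that $B_j\cap g\cdot B_j$ is null for $g\in F\setminus\{1\}$. This is the coloring theorem for Borel graphs of bounded degree \cite{KST}.

We define $\sigma$ over $B_1,B_2,\dots$ in turn. Let $w^{(j)}$ be the field in which the moves over $B_1,\dots,B_j$ have been made. Over $B_j$, put
$$z=\sum_\ell hw_\ell\varphi_\ell H_{1\ell}(w^{(j-1)};\zeta).$$
Take $\pi_+=\pi_+(z)$ from Lemma~\ref{one}, and let $\sigma=1$ exactly when $u_1<\pi_+$.

By induction, $z$ depends only on $\ww$ and on those $u_g$ for which $g\cdot\ww$ lies in an earlier set. So, given $\ww$ and $z$, the variable $u_1$ is uniform. Hence $\sigma=\pm1$ with conditional probabilities $\pi_\pm$, and $\sigma\ne\xi$ with conditional probability $|\pi_+-1/2|$.

If $\ww\in B_j$, then $1$ is the only site of $F$ that moves at stage $j$. So Lemmas~\ref{var} and~\ref{one} give
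$$\Big|\cl L_\zeta(w^{(j)})-\cl L_\zeta(w^{(j-1)})-\E\big[1_{B_j}\Log(1+\sigma z)\big]\Big|\le b|L|\,\E[1_{B_j}o_F].$$
Now sum over $j$. By Lemma~\ref{one}, the sum of the main terms is real, and it is at least $2\E(\pi_+-1/2)^2\ge\frac12(\E|\sigma-\xi|)^2$.
\end{proof}

The imaginary part of $\cl L_\zeta$ controls only the density of the roots that lie beyond $1$. We now use convexity to remove these roots entirely. For a field with $\rho(w)\le1$, put
$$\cl F(w)=\int\log(1-\lambda)\,d\nu[w](\lambda)\in[-\infty,0].$$

\begin{prop}\label{step}
Suppose that $\rho(w)\le1$ and $\cl F(w)>-\infty$. There is a measurable $\sigma:\Omega\times\B\to[-1,1]$, equal to $\xi$ where $\varphi=0$, such that
$$w'=w\,(1+h\sigma\varphi)\,e^{-2h^2(1-\sigma^2)}$$
satisfies $\rho(w')\le1$ and $\cl F(w')\ge\cl F(w)+\frac12(\E|\sigma-\xi|)^2$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{sweep} with $\zeta_n=1+i/n$ and $\delta=1/n$, to get signs $\sigma_n$ and fields $w_n$. The measure $\nu[w]$ is carried by $[0,1)$, so $\im\cl L_{\zeta_n}(w)\to0$. Since $\arg(\zeta_n-\lambda)\ge\pi/2$ for $\lambda\ge1$, it follows that
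\begin{equation}\label{viol}
\nu[w_n]([1,\infty))\to0.
\end{equation}

Let $K=\{\pm1\}^G$. To $p\in\Omega\times\B$ attach the point mass at $(\sigma_n(g\cdot p))_g\in K$. Passing to a subsequence, these kernels converge weak* in the dual of $L^1(\Omega\times\B;C(K))$ to a kernel of probability measures $\kappa_p$. In particular, $\sigma_n$ converges weak* to a function $\sigma$, and $\int s_g\,d\kappa_p(s)=\sigma(g\cdot p)$. Since $|\sigma_n-\xi|=1-\sigma_n\xi$, we also have $\E|\sigma_n-\xi|\to\E|\sigma-\xi|$.

For $s\in K$, let $w^s$ be the weight at $p$ obtained by using the sign $s_g$ at each site $g$. By Lemma~\ref{cont}, $\nu[w_n]$ converges weakly to
$$\nu_\infty=\E\int\nu_g(w^s)\,d\kappa_p(s),$$
for every $g$. By \eqref{viol}, $\nu_\infty$ is carried by $[0,1]$. So by \eqref{edge}, for almost every $p$ we have $\rho(w^s)\le1$ for $\kappa_p$-almost every $s$.

Let $\tilde w$ be the geometric mean of the weights $w^s$ with respect to $\kappa_p$. If $|a|\le h$, the second derivative of $t\mapsto\log(1+ta)$ on $[-1,1]$ is at least $-4h^2$. So a random sign $s$ with mean $\sigma$ satisfies
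$$\E\log(1+sa)\ge\log(1+\sigma a)-2h^2(1-\sigma^2).$$
Hence $w'\le\tilde w$. Now apply Proposition~\ref{convex} and Jensen's inequality on each finite set of sites. We obtain $\rho(w')\le1$, and
$$R_1(w';x)\le\int R_1(w^s;x)\,d\kappa_p(s),\qquad x>1.$$
Since $-\log(1-\lambda)=\int_1^\infty\big(\frac1{x-\lambda}-\frac1x\big)\,dx$, this gives
$$\cl F(w')\ge\int\log(1-\lambda)\,d\nu_\infty.$$

For fixed $\epsilon>0$, we have $|\zeta_n-\lambda|\le|1+i\epsilon-\lambda|$ for large $n$. Therefore
$$\int\log|1+i\epsilon-\lambda|\,d\nu_\infty\ge\limsup_n\re\cl L_{\zeta_n}(w_n)\ge\cl F(w)+\tfrac12(\E|\sigma-\xi|)^2.$$
Letting $\epsilon$ decrease to $0$ completes the proof.
\end{proof}

The price of taking the limit is the factor $e^{-2h^2(1-\sigma^2)}$. It is paid only at sites that move, and it is at most $2h^2$ in the exponent. So we can stop moving any site that has paid too much.

Let $L=L_1\cup\dots\cup L_r$ be a partition, and let $\Delta$ be the simplex of probability vectors in $\bb R^r$. We identify $p\in\Delta$ with the function on $L$ that equals $p_i$ on $L_i$. A measurable map into $\Delta$ is then a field.

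\begin{prop}\label{phase}
Let $p:\Omega\to\Delta$ satisfy $\rho(p)\le T$, where $T>0$, and let $\gamma,\eta>0$. For some $N$ there is $p':\Omega\times\B^N\to\Delta$ such that $\rho(p')\le e^{4\gamma}T$, $p'=p$ wherever $p$ is a vertex of $\Delta$, and $p'$ is a vertex outside a set of measure at most $\eta$.
\end{prop}

\begin{proof}
Let $h=\theta/\sqrt N$, where we shall choose first $\theta$ and then $N$ large. In particular, we assume that $h\le1/2$ and $2h^2\le\gamma$. We construct $p^n$ and $t_n\ge0$ on $\Omega\times\B^n$, starting from $p^0=p$ and $t_0=0$, in such a way that
$$w^n=p^n\,e^{-\gamma-t_n}/T$$
satisfies $\rho(w^n)\le1$. Since $\rho(w^0)\le e^{-\gamma}$, we have $\cl F(w^0)\ge-C$, where $C=-\log(1-e^{-\gamma})$.

Let $\Omega_n$ be the set where $\max_ip^n_i<e^{-\gamma}$ and $t_n\le\gamma$. Off $\Omega_n$, put $\varphi=0$. On $\Omega_n$, let $j$ be the first index at which $p^n$ is largest, and put $\varphi_i=\delta_{ij}-p^n_j$. Apply Proposition~\ref{step} to $w^n$, with a new copy of $\B$, and put
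$$p^{n+1}=p^n(1+h\sigma\varphi),\qquad t_{n+1}=t_n+2h^2(1-\sigma^2).$$
Then $p^{n+1}\in\Delta$, because $\sum_ip_i^n\varphi_i=0$. Nothing changes off $\Omega_n$. So the sets $\Omega_n$ decrease and $t_n\le2\gamma$.

Let $D_n$ be the value of $\E|\sigma-\xi|$ at this step. Since $\cl F\le0$, we have $\sum D_n^2\le2C$, and hence $\sum_{n<N}D_n\le\sqrt{2CN}$. As $1-\sigma^2\le2|\sigma-\xi|$, it follows that
\begin{equation}\label{loss}
\E t_N\le4h^2\sqrt{2CN}=4\theta^2\sqrt{2C/N}.
\end{equation}

Next put $v=p^n\varphi\in\bb R^r$. In the Euclidean norm $|v|\le1$, and on $\Omega_n$ we have
$$|v|^2\ge\big(p^n_j(1-p^n_j)\big)^2\ge c:=(1-e^{-\gamma})^2/r^2.$$
The sign $\xi$ has mean zero and is independent of $p^n$ and $v$. Therefore
\begin{align*}
\E|p^{n+1}|^2-\E|p^n|^2&=2h\,\E\big[(\sigma-\xi)\langle p^n,v\rangle\big]+h^2\,\E\big[\sigma^2|v|^2\big]\\
&\ge ch^2\mu(\Omega_n)-3hD_n.
\end{align*}
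Summing over $n<N$ gives
\begin{equation}\label{prog}
c\,\theta^2\mu(\Omega_N)\le1+3\theta\sqrt{2C}.
\end{equation}

By \eqref{prog} we can choose $\theta$, independently of $N$, so that $\mu(\Omega_N)\le\eta/2$. By \eqref{loss} we can then choose $N$ so that $\mu(t_N>\gamma)\le\eta/2$. Thus $\max_ip^N_i\ge e^{-\gamma}$ outside a set of measure at most $\eta$.

Where this inequality holds, let $p'$ be the vertex at a largest coordinate of $p^N$. Elsewhere let $p'=p^N$. Then $p'\le e^\gamma p^N\le e^{4\gamma}Tw^N$, so $\rho(p')\le e^{4\gamma}T$. Points where $p$ is a vertex were never moved.
\end{proof}

We obtain an equivariant form of the method of interlacing families.

\begin{thm}\label{round}
Let $\Omega$ be any $G$-space and let $p:\Omega\to\Delta$ satisfy $\rho(p)\le T$, where $T>0$. For every $\delta>0$ there is a measurable map $c$ from $\Omega\times\B$ to the vertices of $\Delta$ with $\rho(c)\le T+\delta$.
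\end{thm}

\begin{proof}
A countable product of copies of $\B$ is isomorphic to $\B$. So we may first replace $\Omega$ by the essentially free space $\Omega\times\B$. Choose $\gamma_n>0$ with $T\exp(4\sum\gamma_n)\le T+\delta$, and apply Proposition~\ref{phase} repeatedly, with $\gamma=\gamma_n$ and $\eta=1/n$.

At almost every point the resulting fields are eventually equal to a fixed vertex, which we call $c$. So, almost surely, on each finite set of sites the weight of $c$ coincides with the weight of one of these fields. Hence $\rho(c)\le T+\delta$.
\end{proof}

It remains to bound $\rho$ at the uniform distribution. We use the following theorem of \cite{XXZ}. Suppose that $n\ge2$ and $0<\epsilon\le(n-1)^2/n$, and that positive matrices of rank at most $n$ and trace at most $\epsilon$ have sum at most $I$. Then the largest root of their mixed characteristic polynomial is at most
$$\Big(\sqrt{1-\epsilon/(n-1)}+\sqrt\epsilon\Big)^2.$$

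\begin{proof}[Proof of Theorem~\ref{main}]
Put $n=kr$. If $n\le3$, the bound exceeds $1$ and there is nothing to prove, so let $n\ge4$. Take $L_i=\{i\}\times\{1,\dots,k\}$. Let $A$ be block diagonal, with the block $(I+X_j)/k$ at the label $(i,j)$, and let $p$ be identically $(1/r,\dots,1/r)$.

On any finite set of sites, the matrices $T_g$ of Section 2 have rank at most $n$, trace $1$, and sum at most $(2/n)I$. Applying the theorem just quoted to the matrices $(n/2)T_g$, with $\epsilon=n/2$, gives
$$\rho(p)\le\Big(1+\sqrt{\tfrac{n-2}{n(n-1)}}\Big)^2<T:=(1+n^{-1/2})^2.$$
By Theorem~\ref{round} there is $c:\Omega\times\B\to\{1,\dots,r\}$ with $\rho(c)<T$. Let $P_i$ be the characteristic function of $\{c=i\}$.

We now discard all but one of the $k$ labels at each site, following \cite{RS}. Fix $j$, a typical point, and a finite set $F$ of sites. The weight $c_F/T$ has $\rho<1$. At a site $g\in F$ of color $i$, Lemma~\ref{crit} says that the $k$ numbers $m_{g,(i,j')}$ have sum less than $T$. By \eqref{pick}, each of them is at least $1/k$. So
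$$m_{g,(i,j)}<T':=T-(k-1)/k.$$
By Lemma~\ref{crit} again, we keep $\rho<1$ if we replace the weights at $g$ by the single weight $1/T'$ at the label $(i,j)$.

Do this at each site of $F$ in turn. The final weight has one label at each site, so $\rho$ is now an operator norm. We conclude that the compression of $(I+X_j)/k$ to the sites of $F$ of any one color is at most $T'$. Since $F$ is arbitrary,
$$P_iX_jP_i\le(kT'-1)P_i=k(T-1)P_i=\Big(2\sqrt{k/r}+\frac1r\Big)P_i.\qedhere$$
\end{proof}

\section{Dynamical Properties of Pavings}

We now ask which other $G$-spaces can take the place of $\B$. Call $X\in M(\Omega)$ {\bf pavable over $\Omega$} if, for every $\epsilon>0$, there are finitely many projections $P_i\in L^\infty(\Omega)$ with sum $I$ and $\|P_i(X-E_0(X))P_i\|\le\epsilon$. By taking common refinements, it is enough to pave the real and imaginary parts of $X$. Pavability passes from a factor of $\Omega$ to $\Omega$.

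If $X$ is pavable and $s$ is a state on $M(\Omega)$ that is pure on $L^\infty(\Omega)$, then $s(P_i)=1$ for some $i$, and it follows that $s(X)=s(E_0(X))$. So every pure state of $L^\infty(\Omega)$ extends uniquely to $X$.

\begin{thm}\label{entropy}
Let $G$ be infinite, and let $\Omega$ be an essentially free, ergodic $G$-space of positive Rokhlin entropy. Then every $X\in VN(G)$ is pavable over $\Omega$. Consequently, every state on $M(\Omega)$ that is pure on $L^\infty(\Omega)$ restricts to $\tau$ on $VN(G)$.
\end{thm}

\begin{proof}
By Seward's form of Sinai's theorem \cite{Se}, $\Omega$ factors onto every Bernoulli shift whose base entropy is at most the Rokhlin entropy of $\Omega$. If $G$ is not amenable, then every nontrivial Bernoulli shift factors onto $\B$, by Bowen \cite{Bo}, and Corollary~\ref{fiid} applies.

Let $G$ be amenable, let $X$ be a self-adjoint contraction with $\tau(X)=0$, and let $0<\epsilon<1$. We use Paulsen's idea of paving by translates. Let $F$ be a finite symmetric set containing $1$. By \cite{KST}, the free part of $\B$ has a Borel subset $B$ that is maximal subject to $B\cap g\cdot B=\emptyset$ for $g\in F^2\setminus\{1\}$. Then $\mu(B)\le1/|F|$, and the sets $g\cdot B$, $g\in F^2$, cover the free part.

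Apply Theorem~\ref{main} to the operators $\pm U_g^*XU_g$, $g\in F^2$, with $r=\lceil10|F|^2/\epsilon^2\rceil$. Intersect the resulting sets with $B$, to get $B_1,\dots,B_r$. The sets $g\cdot B_i$, $g\in F^2$, cover almost all of $\B$, and each of them compresses $X$ to norm at most $\epsilon$. After making them disjoint, we have a paving of $X$ with error $\epsilon$ in the factor generated by the partition $\{\B\setminus B,B_1,\dots,B_r\}$.

The Shannon entropy of this partition is $O(\log(r|F|)/|F|)$, which tends to $0$ as $|F|\to\infty$. By Ornstein and Weiss \cite{OW}, a factor of a Bernoulli shift over an amenable group is Bernoulli. So for large $F$ this factor is also a factor of $\Omega$.
\end{proof}

When $G$ is not amenable, this proof keeps the bound of Corollary~\ref{fiid}. When $G$ is amenable, the number of sets that it gives depends on $G$ and on the entropy.

If the base of the shift is large enough, we obtain uniqueness on the whole crossed product. Earlier II$_1$ factors with this property were ultraproducts \cite{Po,PV1,O2}.

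\begin{cor}
Let $G$ be infinite, let $J$ be uncountable, and give $\B^J$ the product measure. Then every pure state of the Cartan subalgebra $L^\infty(\B^J)$ has a unique state extension to the {\rm II}$_1$ factor $L^\infty(\B^J)\rtimes G$.
\end{cor}

\begin{proof}
An element of the crossed product has countably many Fourier coefficients, and each depends on countably many coordinates. So it lies in $M(\B^{J_0})$ for some countable $J_0\subset J$. Apply Theorem~\ref{main}, using a coordinate outside $J_0$.
\end{proof}

Paulsen conjectured that uniqueness of extension should depend on the dynamics. On $\beta G$ it does not, by \cite{MSS}. Together with Theorem~\ref{entropy}, the next result shows that on probability spaces it does.

\begin{prop}
Let $\Omega$ be a $\bb Z$-space with singular spectrum, and let $0<\eta<1$. There is a projection $q\in VN(\bb Z)$ with $\tau(q)<\eta$ such that $\|PqP\|=1$ for every nonzero projection $P\in L^\infty(\Omega)$. No pure state of $L^\infty(\Omega)$ extends uniquely to $q$.
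\end{prop}

\begin{proof}
Choose a symmetric open subset $O$ of the circle, of measure less than $\eta$, that carries the maximal spectral type. Let $q$ be the Laurent operator with symbol $1_O$. Let $P=1_B$, let $m$ be the spectral measure of $1_B$, and put $\psi_N(\ww)=\sum_{n=1}^N1_B(n\cdot\ww)e_n$. If $K_N$ is the Fej\'er kernel, then
$$\frac1N\,\E\|\psi_N\|^2=\mu(B),\qquad\frac1N\,\E\langle q\psi_N,\psi_N\rangle=\int K_N*1_O\,dm\to\mu(B).$$
Since $P\psi_N=\psi_N$, we get $\|PqP\|=1$.

Now let $s$ be a pure state of $L^\infty(\Omega)$. For each projection $P$ with $s(P)=1$, choose a state on $M(\Omega)$ that equals $1$ on both $P$ and $q$. A weak* cluster point of these states, as $P$ decreases, extends $s$ and equals $1$ on $q$. The extension $s\circ E_0$ equals $\tau(q)$ on $q$.
\end{proof}

This applies to rotations and odometers. It also applies to the staircase transformation, which is mixing \cite{Ad} and has singular spectrum \cite{Kl}. So mixing cannot replace positive entropy in Theorem~\ref{entropy}.

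Next we show that the null set in Corollary~\ref{fiid} cannot be removed, however many colors are allowed.

\begin{prop}
Let $G$ be the free group on $a_1,a_2,\dots$ and let $0<\eta<1$. There is a self-adjoint $X\in VN(G)$, with $\tau(X)=0$ and $\|X\|\le1+\eta$, with the following property. For every finite Borel partition of the free part of $\B$, there are a piece $C$ and a free point $u$ such that the compression of $X$ to $\{g:g\cdot u\in C\}$ has norm at least $1-\eta$.
\end{prop}

\begin{proof}
Choose nonzero projections $q_j\in VN(\langle a_j\rangle)$ with $\sum\tau(q_j)\le\eta^2/4$. Put $x_j=q_j-\tau(q_j)$ and $X=\sum x_j$. Voiculescu's inequality for centered free self-adjoint elements \cite{Vo} gives
$$\|X\|\le\sup\|x_j\|+2\Big(\sum\tau(x_j^2)\Big)^{1/2}\le1+\eta.$$

Marks \cite[Lemma~2.1]{Ma} proved the following. If $C$ is a Borel subset of the free part of $\bb N^{\Gamma*\Gamma'}$, then either the free part of $\bb N^\Gamma$ has a continuous $\Gamma$-equivariant injection into $C$, or the free part of $\bb N^{\Gamma'}$ has a continuous $\Gamma'$-equivariant injection into the complement of $C$.

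Embed $\bb N$ in $[0,1]$, take $\Gamma=\langle a_1\rangle$ and $\Gamma'=\langle a_2,a_3,\dots\rangle$, and use induction on the number of pieces. We find that some piece contains an entire orbit $\langle a_j\rangle\cdot u$. The compression of $X$ to $\langle a_j\rangle$ is $x_j$, which has norm at least $1-\eta$.
\end{proof}

\begin{rem}\label{lower}
For $k=1$ and $r\ge2$, the bound in Theorem~\ref{main} cannot be lowered below $2\sqrt{r-1}/r$. This follows from standard facts about Haar unitaries \cite[Sections~4.4 and~5.4]{AGZ}.

Let $2r$ divide $n$, and let $X$ be a uniformly random $n\times n$ symmetry of trace zero. By asymptotic freeness, the mean spectral distribution of its compression to a fixed set of $n/r$ coordinates converges, and the support of the limit has right endpoint $2\sqrt{r-1}/r$ (see \cite[Proposition~2.2]{PV2}). By concentration of measure, the compression has no eigenvalue within $\epsilon$ of this endpoint with probability at most $e^{-cn^2}$. There are at most $2^n$ sets of coordinates, and the diagonal of $X$ tends to zero in probability. Subtracting the diagonal and rescaling gives the required examples, since the $n\times n$ matrices are the crossed product of $\bb Z/n\bb Z$ acting on itself.
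\end{rem}

Our two-sided bound is asymptotically larger than this by a factor of $\sqrt2$, and we have not been able to close the gap. Popa and Vaes \cite{PV2} conjecture that $2\sqrt{r-1}/r$ is the correct two-sided bound for matrices. We have also not determined what happens between positive entropy and singular spectrum.

\begin{prob}
Does Corollary~\ref{fiid} hold with the bound $(2+o(1))/\sqrt r$? For which $G$-spaces $\Omega$ of zero entropy is every element of $VN(G)$ pavable over $\Omega$?
\end{prob}

\end{document}
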